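\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\gU}{\mathfrak U}
\newcommand{\gV}{\mathfrak V}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Zhu}{\operatorname{Zhu}}
\newcommand{\Span}{\operatorname{Span}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{A presentation of the Moonshine vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

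\begin{abstract}
We find generators and defining relations for the Moonshine vertex
algebra $\Vn$. The generators are the elements of the Griess algebra
$B$. Besides the relations that record the product and the form of $B$,
only one family of quadratic relations of weight $4$ is needed, and it is
written in terms of this product and this form alone. Relations of
weight at most $3$ never suffice. We also show that the quadratic
relations can be replaced by the level two null vector equations of the
Ising model, or by just four relations of weight $6$. It follows that
$\Vn$ is the only irreducible unitary positive energy module over the
affinization of the Griess algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The first examples of vertex algebras were built from explicit operators,
and descriptions by generators and relations came later. The model case
is the basic representation of a simply-laced affine Lie algebra
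$\widehat{\mathfrak g}$, constructed by Frenkel and Kac \cite{fk} and by
Segal. As a vertex algebra it is generated by $\mathfrak g$, and it is
defined by the relations that record the bracket and the form of
$\mathfrak g$, together with one family of quadratic relations, see
\cite{fz,ll}. Roitman constructed free vertex algebras \cite{free} and
used them to give a presentation of every lattice vertex algebra
\cite{comb}.

For the Moonshine vertex algebra $\Vn$ of Frenkel, Lepowsky and Meurman
\cite{flm} the role of $\mathfrak g$ is played by the Griess algebra
$B=\Vn_2$. This is a commutative non-associative algebra of dimension
$196884$ with an invariant form, whose automorphism group is the Monster
\cite{griess,tits}. It generates $\Vn$, but the coefficients of its fields
do not span a Lie algebra, so the highest weight theory behind the affine
case is not available. The problem of finding presentations of $\Vn$ was
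raised by Roitman in the introduction to \cite{bozfer}. Hortsch, Kriz and
Pultr \cite{hkp} sketched how relations could be read off from the
construction in \cite{flm}, working among vertex algebras without
negative weights.

In this paper we solve Roitman's problem, and the answer is as simple as
in the affine case. For $a,b\in B$ define an operator $S(a,b)$ on $B$ by
\begin{equation}\label{fl:S}
S(a,b)\,c=(a|c)\,b+(b|c)\,a+\tfrac12\big(a(bc)+b(ac)\big)+\tfrac1{10}\,(ab)c .
\end{equation}
We prove (Theorem~\ref{thm:quad}) that $\Vn$ is the vertex algebra
generated by the space $B$ subject to the relations
\begin{equation}\label{fl:G}
a_{(1)}b=ab,\qquad a_{(2)}b=0,\qquad a_{(3)}b=(a|b)\one,\qquad
a_{(n)}b=0\quad(n\ge4)
\end{equation}
and
\begin{equation}\label{fl:Q}
\sum_i\Big({a_i}_{(-1)}b_i+{b_i}_{(-1)}a_i-\tfrac3{10}D^2(a_ib_i)\Big)=0
\quad\text{whenever}\quad \sum_i S(a_i,b_i)=0 .
\end{equation}
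These relations do not mention the Monster or the Leech lattice. They
recover $\Vn$ from the algebra $B$ by a functorial recipe, in the spirit of
the Tits--Kantor--Koecher construction. The relations \eqref{fl:Q} have
weight $4$, and we show that this weight cannot be lowered. They can be
replaced by the level two equations of Belavin, Polyakov and Zamolodchikov
\cite{bpz} for the Ising vectors of $B$, or by only four relations of
weight $6$ (Theorem~\ref{thm:ising}). As an application we characterize
$\Vn$ among the modules over the affinization of $B$
(Theorem~\ref{thm:aff}).

The closest earlier results are the uniqueness theorems for $\Vn$. Dong,
Griess and Lam \cite{dgl} considered a vertex operator algebra $V$ of
central charge $24$ with $V_1=0$ and $V_2\cong B$. They proved that
$V\cong\Vn$ if $V$ is holomorphic and $C_2$-cofinite, and also if $V$ is
simple and $\dim V_n\le\dim\Vn_n$ for all $n\ge3$. Lam and Yamauchi
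\cite{ly} proved uniqueness among holomorphic framed algebras of central
charge $24$ with $V_1=0$. Very recently Dong, Jiang, Jing and Ren
\cite{djjr} did so with ``framed'' replaced by ``strongly rational''.
None of these theorems applies to an algebra given by generators and
relations. Such an algebra is not known to be simple or rational, and a
priori it has infinite-dimensional components of all weights, including
negative ones.

We follow \cite{dgl} in working with a special Virasoro frame, and we use
the theorem of \cite{ly} to identify simple quotients. The main step in
\cite{dgl} is to show that the Virasoro subalgebras of the frame are
simple, and it relies on the character of $V$. Here this has to be deduced
from the relations. We do it by first extracting level two null vector
equations from \eqref{fl:Q} and then fusing two of them. The idea of
producing singular vectors by fusion is due to Bauer, Di Francesco,
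Itzykson and Zuber \cite{bdiz}. A lifting argument for simple currents then
shows that the presented algebra is itself simple. We take the existence
of $\Vn$ from \cite{flm} and do not obtain a new proof of it.

The paper is organized as follows. In \S\ref{sec:prelim} we collect the
known facts that we use. In \S\ref{sec:relations} we introduce the
relations and state the two main theorems. In \S\ref{sec:frame} we show
that $\Vn$ is defined by the weight $6$ relations of all its Ising vectors,
and in \S\ref{sec:proofs} we reduce the main theorems to this case. Finally,
in \S\ref{sec:appl} we prove that weight $4$ is optimal, treat the
affinization of $B$, and show, without any bound on the relations, that all
quasi-lisse vertex operator algebras of CFT type are finitely presented.

\smallskip
All spaces and algebras are over $\C$.

\section{Vertex algebras and the Moonshine module}\label{sec:prelim}

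\subsection{Generators and relations}\label{sec:gen}
A vertex algebra $A$ has products $a_{(n)}b$, $n\in\Z$, a vacuum $\one$ and
a derivation $D$, see \cite{kac,ll}. We write
$Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and use freely the identities
\[
[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj\,(a_{(j)}b)_{(m+n-j)},\qquad
Y(a,z)b=e^{zD}\,Y(b,-z)a .
\]
Given a set of generators and a bound $N(a,b)\ge0$ for each pair of them,
there is a free vertex algebra subject to the locality conditions
$a_{(n)}b=0$ for $n\ge N(a,b)$, see \cite{free,comb}. A {\it presentation}
of $A$ describes it as the quotient of such a free algebra by the ideal
generated by a set of relations. If weights are assigned to the
generators and the relations are homogeneous, then $A$ is graded.

We need two facts from \cite[\S4.5]{ll}. For a fixed $v\in A$, the span of
all $u_{(n)}v$ is a submodule of the $A$-module $A$. For a fixed $u\in A$,
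the set of $v$ with $Y(u,z)v=0$ is also a submodule. If $A$ has a conformal
vector $\omega$, so that $D=\omega_{(0)}$, then submodules are ideals. If
moreover $A$ is simple, it follows that $Y(u,z)v\ne0$ for all $u,v\neq0$.

A vertex operator algebra is {\it regular} if each of its weak modules is a
direct sum of irreducible ordinary modules. A rational $C_2$-cofinite
algebra of CFT type is regular, and irreducible weak modules over a
$C_2$-cofinite algebra of CFT type are ordinary \cite{abd}.

\subsection{Ising vectors}\label{sec:isingvec}
Let $e$ be an element of weight $2$ in a $\Z$-graded vertex algebra
$A\ne0$, such that the operators $L_n=e_{(n+1)}$ satisfy the Virasoro
relations with central charge $\frac12$. Put
\[
\chi_e=\big(64L_{-2}^3+93L_{-3}^2-264L_{-4}L_{-2}-108L_{-6}\big)\one .
\]
If $\chi_e=0$, then $e$ generates the simple Virasoro vertex algebra
$L(\frac12,0)$, and $e$ is called an {\it Ising vector}. This algebra is
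regular, and its irreducible modules are $L(\frac12,h)$ for
$h=0,\frac12,\frac1{16}$, see \cite{dmz,dlm}. The fusion rules are
$0\times h=h$, \ $\frac12\times\frac12=0$, \
$\frac12\times\frac1{16}=\frac1{16}$ and
$\frac1{16}\times\frac1{16}=0+\frac12$. They imply that the map $\tau_e$,
equal to $-1$ on the summands $L(\frac12,\frac1{16})$ of $A$ and to $1$ on the
others, is an automorphism of $A$. This is the Miyamoto involution
\cite{miy96}.

The highest weight vector $u$ of $L(\frac12,h)$ satisfies $L_{-1}u=0$ if
$h=0$, and otherwise
\begin{equation}\label{fl:bpz}
L_{-1}^2u=\kappa_h\,L_{-2}u,\qquad
\kappa_{1/2}=\tfrac43,\quad \kappa_{1/16}=\tfrac34 .
\end{equation}
By \cite{ff}, the module $L(\frac12,\frac12)$ is the quotient of the Verma
module by \eqref{fl:bpz} and one more relation,
\begin{equation}\label{fl:level3}
\big(L_{-1}^3-3L_{-2}L_{-1}+\tfrac34L_{-3}\big)u=0 .
\end{equation}

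\subsection{The Moonshine vertex algebra}\label{sec:moon}
The vertex operator algebra $\Vn$ is simple, holomorphic and regular, of
central charge $24$, with $\Vn_0=\C\one$ and $\Vn_1=0$. It is generated by
$B=\Vn_2$, and it has a real form on which the invariant bilinear form is
positive definite \cite{flm,dong,dlm,miy04}. The product and the form on
$B$ are defined by \eqref{fl:G}. Let $R_a$ be the operator of multiplication
by $a\in B$; it is symmetric. Let $\omega$ be the conformal vector and
$L(n)=\omega_{(n+1)}$. Then $R_\omega=2$ and $(\omega|\omega)=12$. We use the
following facts about the Monster $\M=\operatorname{Aut}\Vn$.
\begin{itemize}
\item[M1.] Every automorphism of the algebra $B$ that preserves the form
comes from $\M$, see \cite{tits,flm}.
\item[M2.] We have $B=\C\omega\oplus P$, where $P=\omega^\perp$ is an
irreducible $\M$-module, and $\Lambda^2P$ is the sum of two irreducible
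modules \cite{atlas}. The spaces of invariants in $\Vn_3$ and $\Vn_4$ have
dimensions $1$ and $2$, see \cite{bor}.
\item[M3.] The Ising vectors of $\Vn$ are real and form a single $\M$-orbit,
and $e\mapsto\tau_e$ is a bijection onto the conjugacy class $2A$, see
\cite{conway,miy96,hly}.
\end{itemize}
By M2 and M3 the Ising vectors span $B$. From now on an ``Ising vector of
$B$'' means an Ising vector of $\Vn$. For such $e$ the operator $R_e$ is
diagonalizable, with eigenvalues $2,0,\frac12,\frac1{16}$.

\subsection{Virasoro frames}\label{sec:frames}
Let $\Omega$ be a set of $48$ elements. A {\it frame} in a vertex algebra $A$
is a family of commuting Ising vectors $e_i$, $i\in\Omega$, whose sum is a
conformal vector. They generate the regular algebra
$T=L(\frac12,0)^{\otimes48}$, so $A$ is a direct sum of modules
$\bigotimes_iL(\frac12,h_i)$. We identify subsets of $\Omega$ with binary
words. Let $A^\beta$ be the sum of those summands for which
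$\{i\mid h_i=\frac1{16}\}=\beta$. Let $A^{0,\gamma}\subset A^0$ be the sum of
those for which also $\{i\mid h_i=\frac12\}=\gamma$. By the fusion rules,
$A=\bigoplus A^\beta$ and $A^0=\bigoplus A^{0,\gamma}$ are gradings by the
group $\F_2^\Omega$. Put
\[
\cD(A)=\{\beta\mid A^\beta\ne0\},\qquad \cC(A)=\{\gamma\mid A^{0,\gamma}\ne0\}.
\]
A simple vertex operator algebra $A$ with a frame is called {\it framed}.
We use the following results about such algebras.
\begin{itemize}
\item[F1.] $A$ is strongly rational, hence regular. The sets $\cC(A)$ and
$\cD(A)$ are linear codes, $\cC(A)\subset\cD(A)^\perp$, and equality holds if
and only if $A$ is holomorphic. Each $A^{0,\gamma}\ne0$ is an irreducible
$T$-module. See \cite{dgh}, \cite[Theorem 4.1]{dgl} and \cite{ly}.
\item[F2.] If $A$ is holomorphic and $A_1=0$, then $A\cong\Vn$, see \cite{ly}.
\end{itemize}

We fix the frame of $\Vn$ described in \cite{dgh,miy04}. Here
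$\Omega=\F_2^4\times\{1,2,3\}$. The code $\cD=\cD(\Vn)$ is spanned by the three
blocks $\F_2^4\times\{k\}$ and by the linear functions on $\F_2^4$. So
$\cC=\cC(\Vn)=\cD^\perp$ consists of the subsets that meet each block in an
even number of points and whose projections to $\F_2^4$ add up to $0$. For
$\gamma\in\cC$ let $v_\gamma$ be a $T$-highest weight vector of
$(\Vn)^{0,\gamma}$. If $|\gamma|=4$, then $v_\gamma\in P$.

The code $\cC$ is spanned by its words of weight $4$. Indeed, by adding words
$\{s,t\}\times\{1,k\}$ we can move any word into the first block. There it
lies in the Reed--Muller code $\mathrm{RM}(2,4)$, which is spanned by affine
planes.

Let $\Pi=\F_2^4\times\{1,2\}\in\cD$, and identify $\Pi$ with $\F_2^5$. The words
of $\cC$ of weight $4$ contained in $\Pi$ are exactly the affine planes of
$\F_2^5$. We call them simply {\it planes}.

\section{The relations}\label{sec:relations}

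\subsection{The universal algebra}
Let $\gU$ be the vertex algebra generated by the linear space $B$, placed in
weight $2$, with the defining relations \eqref{fl:G}. It is $\Z$-graded, the
Monster acts on it, and it maps onto $\Vn$. The form on $B$ is
non-degenerate, so $B$ embeds into every non-zero quotient of $\gU$. In terms
of coefficients \eqref{fl:G} reads
\begin{equation}\label{fl:cross}
[a_{(m+1)},b_{(n)}]-[a_{(m)},b_{(n+1)}]
=(ab)_{(m+n)}+\binom m2\,\delta_{m+n,1}\,(a|b).
\end{equation}
For $a,b\in B$ define the following elements of $\gU$:
\[
a\diamond b=a_{(0)}b-b_{(0)}a,\qquad
a*b=\tfrac12\big(a_{(-1)}b+b_{(-1)}a\big)-\tfrac3{20}D^2(ab).
\]
Skew-symmetry gives
\begin{equation}\label{fl:skew}
a_{(0)}b+b_{(0)}a=D(ab),\qquad
a_{(-1)}b-b_{(-1)}a=\tfrac12D(a\diamond b).
\end{equation}

\subsection{Quadratic relations}
The next lemma explains the operators \eqref{fl:S}. Computations of this
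kind go back to Matsuo \cite{matsuo}, and the kernel of the symmetrized
$(-1)$-product is studied in \cite[Lemma 2.2 and Proposition 4.3]{djjr}.

\begin{lemma}\label{lem:gram}
In $\Vn$ the vectors $a\diamond b$ and $a*b$ are killed by $L(1)$, and
\[
(a\diamond b\,|\,c\diamond d)=4\,\big(c\,\big|\,[R_a,R_b]\,d\big),\qquad
(a*b\,|\,c*d)=\big(S(a,b)c\,\big|\,d\big).
\]
Moreover, $\sum_ia_i*b_i=0$ in $\Vn$ if and only if $\sum_iS(a_i,b_i)=0$.
\end{lemma}

\begin{proof}
The adjoint of $a_{(n)}$ is $a_{(2-n)}$, and the adjoint of $D$ is $L(1)$. By
\eqref{fl:cross},
\begin{align*}
a_{(2)}c_{(0)}d&=a(cd)-c(ad)+(ac)d,\\
a_{(3)}c_{(-1)}d&=a(cd)-c(ad)+2(ac)d+(a|c)d+(a|d)c .
\end{align*}
Pairing the first line with $b$ and antisymmetrizing gives the first formula.
Put $s(a,b)=\frac12(a_{(-1)}b+b_{(-1)}a)$. The second line gives
\[
\big(s(a,b)\,|\,s(c,d)\big)=(a|c)(b|d)+(a|d)(b|c)+(ab|cd)
+\tfrac12\big((ac|bd)+(ad|bc)\big).
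\]
Since $[L(1),a_{(n)}]=(2-n)a_{(n+1)}$, we have $L(1)(a\diamond b)=0$ and
$L(1)s(a,b)=\frac32D(ab)$. Also $L(1)Du=4u$ and $L(1)D^2u=10Du$ for $u\in B$.
Hence $L(1)(a*b)=0$ and
\[
(a*b\,|\,c*d)=\big(a*b\,|\,s(c,d)\big)
=\big(s(a,b)\,|\,s(c,d)\big)-\tfrac9{10}(ab|cd),
\]
which is the second formula. Finally, the span of all $c*d$ is the
complexification of a positive definite real space, so the form on it is
non-degenerate.
\end{proof}

Let $\gV(B)$ be the quotient of $\gU$ by the relations \eqref{fl:Q}. They lie
in a finite-dimensional space, so $\gV(B)$ is finitely presented. By
Lemma~\ref{lem:gram} it maps onto $\Vn$.

\begin{theorem}\label{thm:quad}
The map $\gV(B)\to\Vn$ is an isomorphism. That is, \eqref{fl:G} and
\eqref{fl:Q} are defining relations of the Moonshine vertex algebra.
\end{theorem}

\subsection{Relations attached to Ising vectors}
An Ising vector $e$ of $B$ generates a Virasoro algebra of central charge
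$\frac12$ in $\gU$, so the element $\chi_e\in\gU$ is defined.

\begin{theorem}\label{thm:ising}
The algebra $\Vn$ is the quotient of $\gU$ by either of the following sets of
relations.
\begin{enumerate}
\item[(a)] $e_{(0)}e_{(0)}u=\kappa_h\,e_{(-1)}u$, for all Ising vectors $e$ of
$B$ and all $u\in B$ with $eu=hu$, where $h=\frac12$ or $\frac1{16}$.
\item[(b)] $\chi_f=0$, for $f$ in any set of Ising vectors of $B$ whose
involutions $\tau_f$ generate $\M$. There is such a set with four elements.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{sec:end}.

\section{Vertex algebras with a frame}\label{sec:frame}

This section is devoted to the following special case.

\begin{proposition}\label{prop:all}
Let $A$ be the quotient of $\gU$ by the relations $\chi_e=0$ for all Ising
vectors $e$ of $B$. Then the canonical map $\pi:A\to\Vn$ is an isomorphism.
\end{proposition}

\subsection{The frame and the center}\label{sec:center}
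With respect to each Ising vector $e$ of $B$, the algebra $A$ is a direct sum
of modules $L(\frac12,h)$. If $f\in B$ and $ef=0$, then also $(e|f)=0$. So $f$
is a highest weight vector of weight $0$, and $e_{(0)}f=0$. Thus the vectors
$e_i$ of our frame commute in $A$, and
$\omega_{(0)}e_i={e_i}_{(0)}e_i=De_i$. The Monster acts on $A$, and the orbit of
$e_i$ spans $B$, so $\omega_{(0)}=D$ on $B$. Both operators are derivations,
hence they agree on $A$. The commutator formula now shows that
$\omega_{(1)}$ is the grading operator. Therefore the $e_i$ form a frame in
$A$.

It follows that $A$ has no negative weights, and that $Z=A_0$ is the space of
$T$-highest weight vectors with all $h_i=0$. This space is killed by $D$.
So $Z$ is a commutative associative algebra, central in $A$, and all
products of $A$ are $Z$-bilinear. Its dimension is at most countable. The
same statements hold for every non-zero quotient of $A$.

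\subsection{Simple quotients}

\begin{lemma}\label{lem:simple}
The only maximal ideal of $A$ is $\Ker\pi$.
\end{lemma}

\begin{proof}
Let $E$ be a simple quotient of $A$. Then $E_0$ is a field of at most
countable dimension over $\C$, so $E_0=\C\one$ and $E^{0,0}=T$. By
\S\ref{sec:gen}, $E$ is spanned by the products $u_{(n)}v$, $u\in E$, for any
fixed $v\ne0$. Comparing the gradings, we see that each $E^{0,\gamma}\neq0$ is
an irreducible $T$-module and each $E^\beta\ne0$ is an irreducible weak
$E^0$-module. So $E^0$ is a finite sum of irreducible $T$-modules, hence it is
a $C_2$-cofinite vertex operator algebra, and the modules $E^\beta$ are
ordinary. Thus $E$ is a framed vertex operator algebra.

The types of the elements of $B$ with respect to the frame are determined by
the operators $R_{e_i}$, so they are the same in $E$ as in $\Vn$. In both
algebras the code $\cD(\,\cdot\,)$ is spanned by the words occurring in $B$,
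because $B$ generates. Hence $\cD(E)=\cD$. The code $\cC(E)$ contains all
words of $\cC$ of weight $4$, so $\cC(E)\supset\cC=\cD(E)^\perp$. By F1 the
algebra $E$ is holomorphic.

By Zhu's theorem \cite{zhu,dm} the character of $E$ differs from the
modular function $j$ by a constant. So $\dim E_2=196884$ and $E_2=B$. For
$u\in E_1$ we get $2u=L(1)Du-DL(1)u=0$, since $L(1)B=0$ and $DE_0=0$. Thus
$E_1=0$, and F2 gives an isomorphism $E\to\Vn$. On $B$ it is an automorphism
preserving the form, so by M1 we may assume that it is the identity on $B$.
Then the composition $A\to E\to\Vn$ is $\pi$.
\end{proof}

Put $\gm=Z\cap\Ker\pi$. If $\gm'$ is a maximal ideal of $Z$, then $\gm'A$ is a
proper ideal of $A$, since its component of weight $0$ is $\gm'$. So $\gm'=\gm$
by Lemma~\ref{lem:simple}, and $Z$ is a local ring. Moreover, every $t\in\gm$ is
nilpotent. Indeed, the uncountably many elements $(1-\lambda t)^{-1}$,
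$\lambda\in\C$, are linearly dependent, so $t$ is algebraic, and its minimal
polynomial has no non-zero roots. In particular, every element of $1+\gm$
has a square root in $1+\gm$.

\subsection{Lifting simple currents}

\begin{lemma}\label{lem:lift}
There is a homomorphism $j:\Vn\to A$ with $\pi j=\mathrm{id}$ and
$j(\omega)=\omega$.
\end{lemma}

\begin{proof}
Complete flags of subcodes in $\cC$ and $\cD$ give a chain of subalgebras
\[
T=W^{(0)}\subset W^{(1)}\subset\dots\subset W^{(41)}=(\Vn)^0
\subset\dots\subset W^{(48)}=\Vn,
\]
each of which is the fixed subalgebra of an involution of the next one. All
of them are framed, hence regular. We define $j$ on $T$ by $j(e_i)=e_i$ and
extend it along the chain.

Let $W\subset W'=W\oplus M$ be two consecutive terms, where $M$ is the
$(-1)$-eigenspace, and assume that $j$ is defined on $W$. The $W$-module $M$
is irreducible and $M\boxtimes M\cong W$. This holds for any involution of a
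simple vertex operator algebra with strongly rational fixed subalgebra, see
\cite{mcrae}.

Through $j$ the algebra $A$ is a weak $W$-module, so it is completely
reducible. Its isotypic component of type $W$ is $j(W)\otimes Z$. Choose a
$W$-module map $s:M\to A$ with $\pi s=\mathrm{id}$. The map
$u\otimes v\mapsto Y(su,z)sv$ is an intertwining operator from $M\times M$ to
$A$. Its projection to an irreducible summand of $A$ is zero unless this
summand is isomorphic to $W$, and then it is a multiple of the product
$M\times M\to W$. Hence there is $\zeta\in Z$ such that
\[
Y(su,z)\,sv=\zeta\,j\big(Y(u,z)v\big)\qquad\text{for all } u,v\in M .
\]
Applying $\pi$ shows that $\zeta\in1+\gm$. Extend $j$ to $M$ as
$\zeta^{-1/2}s$, where $\zeta^{-1/2}\in 1+\gm$. The extended map preserves the
products on $W\times W'$ and on $M\times M$, and by skew-symmetry also those
on $M\times W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
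Since $\Vn$ is regular and holomorphic, Lemma~\ref{lem:lift} gives
$A=j(\Vn)\otimes Z$. In particular $A_2=j(B)\otimes Z$ as an algebra. It
remains to show that the generators of $A$ lie in $j(B)$, and it is enough to
do so for an Ising vector $e$.

Write the generator $e\in A$ as $j(e)+u$ with $u\in j(B)\otimes\gm$. Both $e$
and $j(e)$ satisfy the equation $xx=2x$, so
\[
2\,(R_{j(e)}-1)\,u=-uu .
\]
The operator $R_{j(e)}-1$ is invertible on $j(B)$ by \S\ref{sec:moon}. So the
ideal $\mathfrak a\subset\gm$ generated by the coordinates of $u$ satisfies
$\mathfrak a=\mathfrak a^2$. It is generated by finitely many nilpotent
elements, hence it is nilpotent, and therefore $u=0$. Thus $A=j(\Vn)$.
\end{proof}

\section{From weight four to weight six}\label{sec:proofs}

Throughout this section $e=e_0$ is the vector of the frame indexed by the
origin $0\in\Pi=\F_2^5$, and $L_n=e_{(n+1)}$. Let $B(h)$ be the eigenspace of
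$R_e$ with eigenvalue $h$. For $h\ne2$ its elements are highest weight
vectors for the $L_n$, already in $\gU$. Put
\[
q=D-L_{-1}.
\]
Since $[D,L_n]=[L_{-1},L_n]$, the operator $q$ commutes with all $L_n$.

\subsection{Fusion of null vectors}

\begin{lemma}\label{lem:fusion}
Let $A$ be a graded quotient of $\gU$. Let $y\in B(\frac1{16})$, and let $x$ be
the component of $yy$ in $B(\frac12)$. Assume that $x\ne0$ and that
\eqref{fl:bpz} holds in $A$ for $u=y$ and for $u=x$. Then $\chi_e=0$ in $A$.
\end{lemma}

\begin{proof}
Write $F=Y(y,z)y=\sum_{k\ge0}w_kz^{k-4}$, so that $w_k\in A_k$, \
$w_0\in\C\one$, \ $w_1=0$ and $w_2=yy$. Put $h=\frac1{16}$. From
$[L_0,Y(u,z)]=Y(L_0u,z)+zY(L_{-1}u,z)$ we get
\[
zY(L_{-1}y,z)y=(L_0-2h)F,\qquad z^2Y(L_{-1}^2y,z)y=(L_0-2h-1)(L_0-2h)F .
\]
The formula for the normally ordered product, together with
$[L_{-1},Y(y,z)]=Y(L_{-1}y,z)$, gives
\[
z^2Y(L_{-2}y,z)y=\sum_{n\ge1}z^nL_{-n}F-(L_0-3h)F .
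\]
So the relation $L_{-2}y=\frac43L_{-1}^2y$ implies
\begin{equation}\label{fl:rec}
\tfrac23L_0(2L_0-1)\,w_k=\sum_{n\ge1}L_{-n}w_{k-n}.
\end{equation}

Let $H$ be the grading operator of $A$ and $K=H-L_0$. Then $K$ commutes with
all $L_n$, and $[K,q]=q$. By \eqref{fl:rec} and induction, each $w_k$ is
killed by a non-zero polynomial in $L_0$. Hence $w_k=\sum_\lambda w_k^\lambda$ is
a finite sum of generalized eigenvectors of $K$, and \eqref{fl:rec} holds
for each eigenvalue $\lambda$ separately.

We claim that $w_k^\lambda=0$ for $\lambda=\frac12,-\frac12,-\frac32,\dots$ and all
$k$. Otherwise take the least $k$ with $w_k^\lambda\neq0$. Then
$k-\lambda\in\{0,\frac12\}$ by \eqref{fl:rec}, so $k=\lambda+\frac12\le1$. This is
impossible, because $w_1=0$ and $Kw_0=0$.

Now put $t_j=w_{j+2}^{3/2}$, so that $t_0=x$ and $t_j=0$ for $j<0$. The only
generalized eigenvalue of $L_0$ that occurs in $t_j$ is $j+\frac12$. For
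$j\ge1$ it is not a root of the polynomial in \eqref{fl:rec}. So by
induction $t_j$ is an eigenvector, and
\[
t_1=\tfrac12L_{-1}x,\qquad t_2=\tfrac3{20}(L_{-1}t_1+L_{-2}x),\qquad
t_3=\tfrac1{14}(L_{-1}t_2+L_{-2}t_1+L_{-3}x).
\]
Skew-symmetry says that $F(z)=e^{zL_{-1}}e^{zq}F(-z)$. Take the component
with $\lambda=\frac32$. By the claim, the positive powers of $q$ do not
contribute. We get $t(z)=e^{zL_{-1}}t(-z)$ for $t(z)=\sum_jt_jz^j$, and the
coefficient of $z^3$ gives
\[
2t_3=L_{-1}t_2-\tfrac1{12}L_{-1}^3x .
\]
Substituting the values of $t_1,t_2,t_3$ we obtain
\[
\tfrac2{15}L_{-1}^3x-\tfrac25L_{-2}L_{-1}x+\tfrac1{10}L_{-3}x=0,
\]
which is \eqref{fl:level3}. Together with \eqref{fl:bpz} for $x$, this shows
that $x$ generates the Virasoro module $L(\frac12,\frac12)$. The field of
$\chi_e$ vanishes on that module, so $Y(\chi_e,z)x=0$. There is $x'\in B$ with
$x'_{(3)}x=\one$. By \S\ref{sec:gen} we get $Y(\chi_e,z)\one=0$, that is,
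$\chi_e=0$.
\end{proof}

\subsection{Two computations in the Moonshine module}\label{sec:comp}
In this subsection we work in $\Vn$. Put $p_i={e_i}_{(0)}$, so that
$q=\sum_{i\ne0}p_i$.

Let $\gamma$ be a plane and let $u'\in B$ be a non-zero $T$-highest weight
vector with weights $h_i'$. Put $h_i=\frac12\times h_i'$ for $i\in\gamma$ and
$h_i=h_i'$ otherwise, and assume that $\sum_ih_i=2$. The series
$Y(v_\gamma,z)u'$ is non-zero. It is given by a tensor product of intertwining
operators for the $48$ factors of $T$, each unique up to a scalar. Hence its
leading coefficient $u={v_\gamma}_{(1)}u'$ is a non-zero highest weight vector
with weights $h_i$.

The first and second levels of $L(\frac12,h_i)$ are spanned by $L_{-1}v$ and
$L_{-2}v$, where $v$ is the highest weight vector. So the factor with index
$i\in\gamma$ has the form
\[
z^{h_i-h_i'-1/2}\big(v+\alpha_iz\,L_{-1}v+\alpha_i'z^2L_{-2}v+\cdots\big).
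\]
Applying $L_1$ we find $2h_i\alpha_i=h_i-h_i'+\frac12$. Thus $\alpha_i=1$ if
$h_i=\frac12$, and $\alpha_i=4$ if $h_i=\frac1{16}$. If $h_i=0$, then $L_{-1}v=0$,
and we put $\alpha_i=0$. Multiplying the four factors we get
\begin{equation}\label{fl:coef}
{v_\gamma}_{(-1)}u'=\sum_{\{i,j\}\subset\gamma}\alpha_i\alpha_j\,p_ip_ju
+\sum_{i\in\gamma}\alpha_i'\,{e_i}_{(-1)}u ,
\end{equation}
where the first sum is over pairs of distinct points.

Let $X\subset B(\frac12)$ be the span of the vectors $v_\varepsilon$ for the planes
$\varepsilon\ni0$. Let $X'\subset B(\frac1{16})$ be the space of $T$-highest weight
vectors with $h_i=\frac1{16}$ for $i\in\Pi$ and $h_i=0$ for $i\notin\Pi$. We have
$X'\neq0$. Indeed, take any highest weight vector in $(\Vn)^\Pi$. Its weights
$\frac12$ occupy a set $\delta\times\{3\}$, and $|\delta|$ is even because the
total weight is an integer. Then $\delta\times\{1,3\}\in\cC$, and multiplication
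by $v_{\delta\times\{1,3\}}$ removes these weights. By the above, $R_{v_\gamma}$ is
invertible on $X'$ for every plane $\gamma$.

\begin{lemma}\label{lem:y}
There is $y\in X'$ such that the component of $yy$ in $B(\frac12)$ is a
non-zero element of $X$.
\end{lemma}

\begin{proof}
For any $y\in X'$ the fusion rules show that $yy$ is a combination of the
$e_i$ and of the $v_\gamma$ for planes $\gamma$. So the component in question
lies in $X$. Fix a plane $\varepsilon\ni0$. The form on $X'$ is non-degenerate,
and $R_{v_\varepsilon}$ is symmetric and invertible on $X'$. Hence
$(yy\,|\,v_\varepsilon)=(y\,|\,v_\varepsilon y)\ne0$ for some $y$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $u\in X$ and $h=\frac12$, or let $u\in X'$ and $h=\frac1{16}$. Then $q^2u$
lies in the space
\[
J=\Span\{f_{(-1)}u'\mid f\in B(0),\ u'\in B(h)\}\subset\Vn_4 .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is a non-zero $T$-highest weight vector. For $i\ne0$
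we have $e_i\in B(0)$, so ${e_i}_{(-1)}u\in J$, and then $p_i^2u\in J$ by
\S\ref{sec:isingvec}. It remains to show that $\sum p_ip_ju\in J$, where the sum
is over pairs of distinct indices $i,j\ne0$ with $h_i,h_j\ne0$. Note that
$v_\gamma\in B(0)$ for every plane $\gamma\not\ni0$.

Let $u=v_\varepsilon$, and let $i,j\in\varepsilon\smallsetminus\{0\}$ be distinct. Choose a
plane $\gamma$ with $\gamma\cap\varepsilon=\{i,j\}$. Then $\gamma+\varepsilon$ is a plane
containing $0$, and $u={v_\gamma}_{(1)}u'$ for a multiple $u'$ of
$v_{\gamma+\varepsilon}$. By \eqref{fl:coef} we get $p_ip_ju\in J$.

Let $u\in X'$. For each plane $\gamma\not\ni0$ there is $u'\in X'$ with
$u={v_\gamma}_{(1)}u'$, so \eqref{fl:coef} gives
$\sum_{\{i,j\}\subset\gamma}p_ip_ju\in J$. Each pair of points of
$\F_2^5\smallsetminus\{0\}$ lies in exactly $14$ such planes. Summing over $\gamma$
finishes the proof.
\end{proof}

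\subsection{All quadratic relations follow from \eqref{fl:Q}}

\begin{lemma}\label{lem:three}
If $\sum_ia_i\diamond b_i=0$ in $\Vn$, then the same is true in $\gV(B)$.
\end{lemma}

\begin{proof}
Let $N\subset N^\natural$ be the kernels of the map $a\wedge b\mapsto a\diamond b$
from $\Lambda^2B$ to $\gV(B)$ and to $\Vn$. Both are $\M$-submodules. In $\gU$ we
have, by \eqref{fl:cross},
\[
c_{(2)}a_{(-1)}b=c_{(1)}a_{(0)}b-a_{(0)}(cb)+(ca)_{(0)}b .
\]
Also $c_{(1)}Du=\frac32D(cu)+\frac12c\diamond u$ and
$c_{(2)}D^2u=5D(cu)+c\diamond u$ for $u\in B$. Using \eqref{fl:skew} we obtain
\[
10\,c_{(2)}(a*b)=5\,(ca)\diamond b+5\,(cb)\diamond a+c\diamond(ab).
\]
So whenever $\sum_ia_i*b_i=0$ in $\Vn$, we have for every $c\in B$
\begin{equation}\label{fl:inN}
\sum_i\big(5\,(ca_i)\wedge b_i+5\,(cb_i)\wedge a_i+c\wedge(a_ib_i)\big)\in N .
\end{equation}
We apply this twice.

First let $\{b_k\}$ be an orthonormal basis of $B$. By invariance
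$\sum_kb_kb_k=\mu\omega$, and pairing with $\omega$ gives
$\mu=2\cdot196884/12=32814$. By M2 the invariants in $\Vn_4$ killed by $L(1)$
form a line, so $\sum_kb_k*b_k=\lambda\,\omega*\omega$ for some $\lambda$. Apply the
corresponding operators \eqref{fl:S} to $\omega$. This gives
$2+\frac{11}5\mu=\frac{142}5\lambda$, so $\lambda=2542$. Since $R_c$ is symmetric,
$\sum_k(cb_k)\wedge b_k=0$, and \eqref{fl:inN} becomes
$(\mu-22\lambda)\,c\wedge\omega\in N$. As $\mu\ne22\lambda$, we get
$\omega\wedge P\subset N$.

Next split a three-dimensional subspace $\eta\subset\F_2^5$ into two parallel
planes in two different ways, $\eta=\gamma\sqcup\delta=\gamma'\sqcup\delta'$, with
$0\in\gamma\cap\gamma'$. The component $(\Vn)^{0,\eta}$ has lowest weight $4$, and its
part of weight $4$ is a line. So $v_\gamma v_\delta=v_{\gamma'}v_{\delta'}=0$, and there
is a non-trivial relation $\nu\,v_\gamma*v_\delta+\nu'\,v_{\gamma'}*v_{\delta'}=0$. Taking
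$c=e$ in \eqref{fl:inN} we find
\[
0\ne\nu\,v_\gamma\wedge v_\delta+\nu'\,v_{\gamma'}\wedge v_{\delta'}\in N\cap\Lambda^2P .
\]

Since $B$ is not associative, the operators $R_a$ do not all commute, and
$N^\natural\ne\Lambda^2B$ by Lemma~\ref{lem:gram}. Now
$\Lambda^2B=(\omega\wedge P)\oplus\Lambda^2P$, and $\Lambda^2P$ has length two by M2.
Therefore $N=N^\natural$.
\end{proof}

\begin{lemma}\label{lem:four}
If a linear combination of the elements $D^2a$, \ $D(a_{(0)}b)$ and
$a_{(-1)}b$, with $a,b\in B$, vanishes in $\Vn$, then it vanishes in $\gV(B)$.
\end{lemma}

\begin{proof}
By \eqref{fl:skew} it can be written in $\gU$ as $D^2c+Dr+r'$, where $c\in B$,
\ $r=\sum a_i\diamond b_i$ and $r'=\sum a_i'*b_i'$. In $\Vn$ the vectors $c,r,r'$
are killed by $L(1)$ and have weights $2,3,4$. So the three summands lie in
different isotypic components for the $sl_2$ spanned by $D,L(0),L(1)$, and
each of $c,r,r'$ vanishes in $\Vn$. Then $r$ and $r'$ vanish in $\gV(B)$ by
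Lemmas~\ref{lem:three} and~\ref{lem:gram}.
\end{proof}

\subsection{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $f\in B(0)$. In $\Vn$ we have $e_{(0)}f=0$, and $e_{(0)}f=\frac12e\diamond f$
by \eqref{fl:skew}. By Lemma~\ref{lem:three}, $e_{(0)}f=0$ in $\gV(B)$ as well.
So in $\gV(B)$ the operators $f_{(n)}$ commute with $L_0$.

Let $u$ and $h$ be as in Lemma~\ref{lem:span}, and write
$q^2u=\sum_k{f_k}_{(-1)}u_k$ in $\Vn$, with $f_k\in B(0)$ and $u_k\in B(h)$.
Consider the following elements of $\gV(B)$:
\[
r_1=\sum_k{f_k}_{(-1)}u_k-q^2u,\qquad r_2=L_{-1}^2u-\kappa_hL_{-2}u .
\]
Both vanish in $\Vn$. Each of them involves a product of three generators,
but these products cancel in the sum. Indeed,
$q^2-L_{-1}^2=D^2-2DL_{-1}$, so
\[
r_1+r_2=\sum_k{f_k}_{(-1)}u_k-\kappa_h\,e_{(-1)}u-D^2u+2D(e_{(0)}u).
\]
By Lemma~\ref{lem:four} we have $r_1+r_2=0$ in $\gV(B)$. But $L_0r_1=h\,r_1$ and
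$L_0r_2=(h+2)\,r_2$. Hence $r_2=0$.

Thus \eqref{fl:bpz} holds in $\gV(B)$ for all $u\in X$ and all $u\in X'$.
Lemmas~\ref{lem:y} and~\ref{lem:fusion} give $\chi_e=0$. The Monster acts on
$\gV(B)$, so by M3 we have $\chi_f=0$ for all Ising vectors $f$ of $B$. Now
apply Proposition~\ref{prop:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Both sets of relations hold in $\Vn$. By Proposition~\ref{prop:all} it is
enough to show that they imply $\chi_f=0$ for all Ising vectors $f$ of $B$.

In case (a), Lemmas~\ref{lem:y} and~\ref{lem:fusion} give $\chi_e=0$, and the
relations are $\M$-invariant.

In case (b), each $f$ from the given set is an Ising vector of the quotient,
so it defines a Miyamoto involution of the quotient. On $B$ this involution
is determined by $R_f$, hence it agrees there with $\tau_f\in\M$. So every
$g\in\M$ extends from $B$ to an automorphism of the quotient, which takes
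$\chi_f$ to $\chi_{gf}$. By M3 all these elements vanish. Finally, $\M$ is
generated by four involutions of class $2A$, by a result of Zisser, see
\cite[Theorem 3.1]{dpz}.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:gram} and~\ref{lem:three} show that the span of the elements
$a\diamond b$ in $\gV(B)$ is isomorphic to $[R_B,R_B]$, and the span of the
elements $a*b$ to $S(B,B)$. So the new elements of weights $3$ and $4$ are
represented by operators on $B$, just as the middle component of a
Tits--Kantor--Koecher algebra is represented by inner derivations.
\end{remark}

\section{Complements and applications}\label{sec:appl}

\subsection{Weight four is optimal}

\begin{proposition}\label{prop:sharp}
There is no presentation of $\Vn$ by homogeneous generators in which all
relations, apart from the locality conditions, have weight at most $3$.
\end{proposition}

\begin{proof}
Consider $\Vn$ as a Lie conformal algebra. Let $E$ be its universal
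enveloping vertex algebra, with the central element $\one\in\Vn$ identified
with the vacuum. By the Poincar\'e--Birkhoff--Witt theorem, $E$ is isomorphic
as a graded space to the symmetric algebra of $\bigoplus_{n\ge2}\Vn_n$. So the
natural map $E\to\Vn$ is bijective in weights at most $3$.

The inclusion $\Vn\subset E$ preserves the products with $n\ge0$. Hence the
generators of a presentation as in the statement would satisfy in $E$ the
same locality conditions and the same relations. This would give a graded
section $\Vn\to E$, equal to the identity on $B$, and then $\chi_e=0$ in $E$.
But the symbol of $\chi_e$ in the symmetric algebra is $64e^3\ne0$.
\end{proof}

\subsection{Modules over the affinization of the Griess algebra}
By a {\it $\widehat B$-module} we mean a space $M$ with a linear map
$a\mapsto a(z)=\sum_na_{(n)}z^{-n-1}$ from $B$ to the fields on $M$, satisfying
\eqref{fl:cross}. These are the cross-bracket relations of
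\cite[\S8.9]{flm}, and $\Vn$ is an irreducible $\widehat B$-module.

Call $M$ {\it integrable} if, for every Ising vector $e$ of $B$, it is a direct
sum of modules $L(\frac12,h)$, $h\in\{0,\frac12,\frac1{16}\}$, over the Virasoro
algebra given by $e(z)$. Call $M$ {\it unitary of positive energy} if it is an
orthogonal sum of finite-dimensional Hilbert spaces $M_k$, $k\ge0$, such that
$a_{(n)}M_k\subset M_{k+1-n}$, and $a_{(n)}$ is adjoint to $a_{(2-n)}$ for all real
$a\in B$.

\begin{theorem}\label{thm:aff}
A $\widehat B$-module that is integrable, or unitary of positive energy, is a
direct sum of copies of $\Vn$.
\end{theorem}

\begin{proof}
In the unitary case $M$ is, for each $e$, an orthogonal sum of unitary highest
weight Virasoro modules of central charge $\frac12$. So it is integrable by
\cite{fqs}.

Let $M$ be integrable. By \eqref{fl:cross} the fields $a(z)$ are pairwise local
of order $4$. So they generate a vertex algebra acting on $M$, see
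\cite{kac,ll}, and the relations \eqref{fl:G} hold in it. Integrability means
that all the fields $\chi_e$ vanish. By Proposition~\ref{prop:all}, $M$ is a weak
$\Vn$-module, and $\Vn$ is regular and holomorphic.
\end{proof}

\subsection{Other finitely presented vertex algebras}
If no control over the relations is required, then finite presentations
exist much more generally. We use Zhu's associative algebra $\Zhu(V)$, see
\cite{zhu,fz}.

\begin{theorem}\label{thm:fp}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type
with finitely many irreducible ordinary modules. Then $V$ is finitely
presented. In particular, this holds if $V$ is of CFT type and is
$C_2$-cofinite or quasi-lisse.
\end{theorem}

\begin{proof}
Choose finitely many homogeneous strong generators of positive weight, among
them $\omega$. In $V$ each product $u_{(n)}v$, $n\ge0$, of two generators is a
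normally ordered polynomial in the generators and their derivatives. Let $A$
be the finitely presented vertex algebra defined by such expressions, where
we use the standard ones for $\omega_{(n)}\omega$, $\omega_{(0)}u$ and
$\omega_{(1)}u$.

Filter $A$ by the sum of the weights of the generators in a monomial. The
weight of $u_{(n)}v$ for $n\ge0$ is less than the sum of the weights of $u$ and
$v$. So the coefficients of the generators commute in the associated graded
space, and $A$ is strongly generated by the same elements. Thus $A$ is a
vertex operator algebra of CFT type. The algebra $\Zhu(A)$ is Noetherian,
since it has a filtration whose associated graded algebra is commutative and
finitely generated.

Let $I$ be the kernel of $A\to V$. The kernel of $\Zhu(A)\to\Zhu(V)$ is the image
of $I$. So for large $N$ it is generated by the image of
$I_{\le N}=\bigoplus_{n\le N}I_n$. Take $N$ also greater than the absolute values
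of the lowest weights of all irreducible ordinary $V$-modules. The quotient
$A'$ of $A$ by the ideal generated by $I_{\le N}$ is finitely presented, and
$\Zhu(A')=\Zhu(V)$.

Suppose that $A'\to V$ has a non-zero kernel. Its lowest component has some
weight $n>N$, and it is a finite-dimensional $\Zhu(V)$-module on which $\omega$
acts as $n$. An irreducible submodule of it is the top of an irreducible
$V$-module of lowest weight $n$. This module is ordinary, because $V$ is
strongly finitely generated. This contradicts the choice of $N$, so $A'=V$.

A $C_2$-cofinite algebra is quasi-lisse, and a quasi-lisse algebra has
finitely many irreducible ordinary modules \cite{ak}.
\end{proof}

The definition of $\gV(B)$ makes sense for every commutative algebra with a
non-degenerate invariant form.

\begin{question}
For which such algebras is $\gV(B)$ a simple rational vertex operator algebra?
\end{question}

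\end{document}
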